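\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Db}{\mathbb{D}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\id}{\,\mathrm{d}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\Dom}[1]{\mathcal{D}(#1)}
\newcommand{\Bound}{{\partial\Omega}}
\newcommand{\db}{\bar\partial}
\newcommand{\Hardy}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}

\title[A criterion for self-adjointness of Dirac operators]{A criterion for self-adjointness of two-dimensional Dirac operators on Lipschitz domains}
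\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study Dirac operators on bounded planar Lipschitz domains, with local boundary conditions that are only assumed to be measurable. We give a necessary and sufficient condition for their self-adjointness in the Sobolev space $H^1$, and deduce sharp regularity thresholds for the boundary and for the boundary condition.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2\simeq\C$ be a bounded domain with Lipschitz boundary. The massless Dirac operator is given by the expression
\[
T=-i\boldsymbol\sigma\cdot\nabla=-2i\begin{pmatrix}0&\partial\\ \db&0\end{pmatrix},
\qquad \partial=\tfrac12(\partial_1-i\partial_2),\quad \db=\tfrac12(\partial_1+i\partial_2),
\]
where $\boldsymbol\sigma=(\sigma_1,\sigma_2)$ and $\sigma_1,\sigma_2,\sigma_3$ are the Pauli matrices. Write $\gamma$ for the trace on $\Bound$, $\boldsymbol n$ for the outward normal, and $\boldsymbol t$ for the unit tangent that leaves $\Omega$ on its left. For a measurable function $\eta:\Bound\to\R$, let $D_\eta$ be the restriction of $T$ to
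\[
\Dom{D_\eta}=\{u\in H^1(\Omega,\C^2)\,|\,A_\eta\gamma u=\gamma u\},
\qquad A_\eta=\cos(\eta)\,\boldsymbol\sigma\cdot\boldsymbol t+\sin(\eta)\,\sigma_3 .
\]
With $t=t_1+it_2$, the boundary condition reads
\begin{equation}\label{eq:bc}
\gamma u_2=B\,t\,\gamma u_1,\qquad B=\tan\Bigl(\frac\pi4-\frac\eta2\Bigr)\in\R\cup\{\infty\},
\end{equation}
which is understood as $\gamma u_1=0$ where $B=\infty$. Note that $\cos\eta=2B/(1+B^2)$ and $\sin\eta=-\tanh\log\abs B$.

These operators model neutrino billiards \cite{BM} and graphene quantum dots \cite{AB}. The values $B=\pm1$ give the infinite mass conditions, and $B\in\{0,\infty\}$ the zigzag conditions. Each $D_\eta$ is symmetric, because $A_\eta$ anticommutes with $\boldsymbol\sigma\cdot\boldsymbol n$ and
\[
\langle u,Tv\rangle-\langle Tu,v\rangle=-i\int_\Bound(\gamma u,\boldsymbol\sigma\cdot\boldsymbol n\,\gamma v)_{\C^2},
\qquad u,v\in H^1(\Omega,\C^2).
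\]

Benguria, Fournais, Stockmeyer and Van Den Bosch \cite{BFSV} proved that $D_\eta$ is self-adjoint if $\Bound$ is $C^2$, $\eta$ is $C^1$ and $\cos\eta$ has no zeros. They showed that a zero of second order destroys self-adjointness, and left open whether their condition on $\cos\eta$ is optimal. Later work on non-smooth domains deals mostly with constant $\eta$. On polygons and curvilinear polygons, the obstruction comes from the concave corners \cite{LTOB,PV}; a change of sign of $B$ at a vertex is studied in \cite{CL}. Pankrashkin \cite{Pan} proved self-adjointness in $H^1$ on convex domains in any dimension, and on suitable limits of smooth domains with mean curvature bounded below; see also \cite{DP}. For shell interactions in $\R^3$, Benhellal \cite{Ben} obtained $H^1$-regularity on $C^{1,\beta}$-surfaces with $\beta>1/2$. On a general Lipschitz domain, the infinite mass operator has a self-adjoint extension with domain in $H^{1/2}$ \cite{Ben,BHSS,BKMP}. To our knowledge, the Lipschitz domains for which $H^1$ suffices have not been characterized, even for $\eta=0$.

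We determine all pairs $(\Omega,\eta)$ for which $D_\eta$ is self-adjoint. Suppose first that $\Omega$ is simply connected, and let $G$ be a conformal map of the unit disc $\Db$ onto $\Omega$. When $\log\abs B$ is bounded, let $\Lambda$ be the Poisson extension to $\Db$ of $\log\abs{B}\circ G$, and set
\begin{equation}\label{eq:mu}
\mathrm d\mu=\Bigl(\Bigl|\frac{G''}{G'}\Bigr|^2+\abs{\nabla\Lambda}^2\Bigr)\frac{\mathrm dA}{\abs{G'}},
\end{equation}
where $\mathrm dA$ is the area measure. The letters $I,J$ denote half-open dyadic arcs of $\s=\partial\Db$, including $\s$ itself, and $\abs I$ is the length of $I$ divided by $2\pi$. We put
\[
S(I)=\{r\zeta\,|\,\zeta\in I,\ 1-\abs I\le r<1\},\qquad z_I=(1-\abs I)\,\zeta_I,
\]
with $\zeta_I$ the midpoint of $I$.

In general, $\Bound$ consists of an outer curve $\Gamma_0$ and inner curves $\Gamma_1,\dots,\Gamma_m$. Let $M_0(z)=z$ and, for $j\geq1$, let $M_j(z)=(z-a_j)^{-1}$ with $a_j$ a point enclosed by $\Gamma_j$. We call $\Omega_j$ the bounded domain enclosed by $M_j(\Gamma_j)$, and put $\eta_j=\eta\circ M_j^{-1}$.

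\begin{theorem}\label{thm:main}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain and let $\eta:\Bound\to\R$ be measurable. If $\Omega$ is simply connected, then $D_\eta$ is self-adjoint on $\Dom{D_\eta}$ if and only if the following two conditions hold.
\begin{itemize}
\item[i)] For some $c>0$, either $\cos\eta\ge c$ a.e.\ or $\cos\eta\le-c$ a.e.
\item[ii)] The measure $\mu$ is finite, and there is a constant $C$ such that
\begin{equation}\label{eq:test}
\sum_{J\subset I}\abs{G'(z_J)}\,\mu(S(J))^2\le C\,\mu(S(I))\qquad\text{for all dyadic arcs } I.
\end{equation}
\end{itemize}
If $\Omega$ is multiply connected, then $D_\eta$ is self-adjoint if and only if every pair $(\Omega_j,\eta_j)$ satisfies \textup{i)} and \textup{ii)}.
\end{theorem}

In many cases the conformal map can be eliminated. We call a bounded function $f$ on $\Bound$ a \emph{multiplier} if $\psi\mapsto f\psi$ is bounded on $H^{1/2}(\Bound)$. Such functions are characterized in terms of capacities in \cite{Ste,MS}.

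\begin{corollary}\label{cor:mult}
Let $\Bound$ be $C^{1,\beta}$ for some $\beta>0$, and let $\eta$ be measurable. Then $D_\eta$ is self-adjoint if and only if \textup{i)} holds on each $\Gamma_j$ and both $t$ and $\sin\eta$ are multipliers.
\end{corollary}

To state a result that allows corners, put
\[
Nf(x)=\Bigl(\int_\Bound\frac{\abs{f(x)-f(y)}^2}{\abs{x-y}^2}\id s(y)\Bigr)^{1/2},
\]
and let $\cR$ be the class of real continuous functions $f$ with $Nf\in L^p(\Bound)$ for some $p>2$. It contains every real function whose modulus of continuity $\omega$ satisfies
\begin{equation}\label{eq:dini}
\int_0^1\frac{\omega(r)^2}{r^2}\id r<\infty ,
\end{equation}
since $Nf$ is then bounded.

\begin{corollary}\label{cor:convex}
Let $\Omega$ be a bounded Lipschitz domain. Assume that on each $\Gamma_j$, parametrized periodically by arc length $s\in\R$, we have $t=e^{i(\alpha_1+\alpha_2)}$, where $\alpha_2\in\cR$ and, for some $K\geq0$, the function $\alpha_1(s)+Ks$ is non-decreasing with jumps smaller than $\pi$. Let $\eta\in\cR$. Then $D_\eta$ is self-adjoint if and only if $\cos\eta$ has no zeros.
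\end{corollary}

\begin{remark}
Corollary~\ref{cor:convex} contains the theorem of \cite{BFSV} and the planar case of the theorem on convex domains in \cite{Pan}. It applies to any $\eta\in C^\beta$ with $\beta>1/2$, on convex domains, on $C^{1,\beta}$-domains, and on piecewise $C^{1,\beta}$-domains with convex corners. The exponent $1/2$ is sharp for both $\Bound$ and $\eta$, and \eqref{eq:dini} is sharp on the logarithmic scale. In the appendix we construct a $C^{1,1/2}$-domain on which no $D_\eta$ is self-adjoint. We also show there that $\eta$ need not be continuous, and that Corollary~\ref{cor:mult} fails for $C^1$-domains.
\end{remark}

\begin{remark}
By i), the hypothesis on $\cos\eta$ in \cite{BFSV} is optimal: a zero of any order rules out self-adjointness in $H^1$. For smooth data this hypothesis is the Shapiro--Lopatinski condition, whose necessity for elliptic estimates is classical. Our proof uses no continuity, and it also excludes changes of sign of $\cos\eta$. We do not discuss essential self-adjointness.
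\end{remark}

\begin{remark}
Multipliers, condition \eqref{eq:dini} and boundaries with a logarithmic corner play a similar role in the work of Maz'ya and Shaposhnikova on $H^2$-regularity for the Dirichlet Laplacian \cite[Chapter 14]{MS}.
\end{remark}

The proofs occupy Section~\ref{sec:sa}. From \cite{BFSV} we take the passage to the disc and the treatment of holes by inversion. Instead of studying traces of elements of $\Dom{D_\eta^*}$, we show that self-adjointness amounts to the solvability of a Riemann--Hilbert problem. Solutions of this problem with a pole yield i). When i) holds, the classical factorization of the boundary coefficient \cite{Mus} solves the problem in a weighted space; for constant $B$ it includes the rescaling used in \cite{PV,DP}. The solutions all lie in $H^1$ exactly when $\mu$ satisfies a weighted trace inequality. Condition \eqref{eq:test} is the tree condition of Arcozzi, Rochberg and Sawyer \cite{ARS} for that inequality.

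\section{Self-adjointness}\label{sec:sa}

We begin with notation and some classical facts. Unless stated otherwise, $\Omega$ is simply connected. We write $a\asymp b$ if $C^{-1}a\le b\le Ca$. The Poisson integral is denoted by $P$ and the Hardy spaces of $\Db$ by $\Hardy^p$, while $H^s$ always means a Sobolev space. We use the following properties of $G$.
\begin{itemize}
\item[(G1)] $G$ extends to a homeomorphism $\overline\Db\to\overline\Omega$ that preserves null sets of the boundary in both directions. Moreover $G'\in\Hardy^1$, $\mathrm ds=\abs{G'}\id\vartheta$, and $t\circ G=izG'/\abs{G'}$ for a.e.\ $z=e^{i\vartheta}$ \cite[Theorems 2.6 and 6.8]{Pom}.
\item[(G2)] $(1-\abs z^2)\abs{G''/G'}\le6$. Hence $\abs{G'}$ varies by a bounded factor on sets of bounded hyperbolic diameter \cite[Chapter 1]{Pom}.
\item[(G3)] There are $C>0$ and $\kappa\in(0,1)$ such that
\[
\Bigl|\frac{G'(r'\zeta)}{G'(r\zeta)}\Bigr|^{\pm1}\le C\Bigl(\frac{1-r'}{1-r}\Bigr)^{-\kappa},
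\qquad \zeta\in\s,\quad 0\le r\le r'<1 .
\]
The two bounds hold for John domains and for linearly connected domains, respectively \cite[Theorems 5.2 and 5.7]{Pom}, and $\Omega$ is both.
\end{itemize}

On a Lipschitz domain, $H^1$ consists of the $H^1_{\rm loc}$-functions with finite Dirichlet integral. Therefore $u\mapsto u\circ G$ is an isomorphism from $H^1(\Omega)$ onto $H^1(\Db)$. It commutes with traces, by (G1) and the density of $C^\infty(\overline\Omega)$. From now on we omit $\gamma$, and write $B,t$ for $B\circ G,t\circ G$ on $\s$.

For $\varphi\in W^{1,1}(\Db)$, the traces on the circles $\abs z=r$ depend continuously in $L^1$ on $r\in[\frac12,1]$. For $\varphi\in H^1(\Db)$ the same holds in $L^2$. Boundary values are thus a.e.\ limits along a sequence $r_n\to1$. In particular, they are compatible with multiplication by holomorphic functions that have radial limits a.e.

\subsection{General considerations}

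The substitution $v_1=u_1\circ G$, $v_2=\overline{u_2}\circ G$ maps $\Dom{D_\eta}$ onto
\[
\cV=\{v\in H^1(\Db,\C^2)\,|\,\overline{v_2}=Bt\,v_1\text{ on }\s\},
\]
which is a closed real-linear subspace of $H^1(\Db,\C^2)$. For $v\in\cV$, (G1) gives
\begin{equation}\label{eq:real}
iz\,v_1v_2\,G'=B\abs{v_1}^2\abs{G'}\quad\text{a.e.\ on }\s,
\end{equation}
where the right side is read as $0$ if $B=\infty$. We will combine this with the next lemma.

\begin{lemma}\label{lem:const}
Let $f,g\in H^1(\Db)$ be holomorphic. If $ifgG'$ is real a.e.\ on $\s$, then it is constant in $\Db$.
\end{lemma}

\begin{proof}
Since $f,g\in\Hardy^2$ and $G'\in\Hardy^1$, the product is in $\Hardy^{1/2}$. Its boundary values are integrable, because $f\circ G^{-1}$ and $g\circ G^{-1}$ have traces in $L^2(\Bound)$. By Smirnov's theorem it belongs to $\Hardy^1$. A function in $\Hardy^1$ with real boundary values is constant.
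\end{proof}

\begin{lemma}\label{lem:RH}
If $\db:\cV\to L^2(\Db,\C^2)$ is surjective, then $D_\eta$ is self-adjoint. Conversely, if $D_\eta$ is self-adjoint, then this map is bijective and
\begin{equation}\label{eq:apriori}
\norm v_{H^1(\Db)}\le C\norm{\db v}_{L^2(\Db)},\qquad v\in\cV .
\end{equation}
\end{lemma}

\begin{proof}
By the chain rule, $\db v_1=\overline{G'}\,(\db u_1)\circ G$ and $\db v_2=\overline{G'\,(\partial u_2)\circ G}$. Hence $\db$ is surjective, or injective, exactly when $D_\eta$ is. A surjective symmetric operator is self-adjoint, which proves the first claim.

Let $D_\eta$ be self-adjoint. Its domain is complete in the graph norm and in the $H^1$-norm, so these norms are equivalent and the resolvent is compact. Thus $\ker D_\eta$ has finite dimension, and the range is its orthogonal complement. In particular $B$ is not a.e.\ equal to $0$, since otherwise all $(z^n,0)$ would be in the kernel. Likewise, $B$ is not a.e.\ equal to $\infty$.

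Let $v\in\cV$ with $\db v=0$. By \eqref{eq:real} and Lemma~\ref{lem:const}, $izv_1v_2G'$ is constant. It vanishes at the origin, so one component of $v$ is identically zero. If the other one were not, its boundary values would be nonzero a.e., and this would force $B=0$ a.e.\ or $B=\infty$ a.e. Hence $v=0$. So $\db$ is bijective, and \eqref{eq:apriori} follows from the open mapping theorem.
\end{proof}

We can now prove that the first condition is necessary.

\begin{lemma}\label{lem:nec}
If $D_\eta$ is self-adjoint, then \textup{i)} holds.
\end{lemma}

\begin{proof}
We have to show that $B$ has constant sign and that $\log\abs B$ is bounded.

Take $\chi\in C_0^\infty(\Db)$ equal to $1$ near $0$, and let $v\in\cV$ solve $\db v=(-z^{-1}\db\chi,0)$. The functions $f=zv_1+\chi$ and $g=v_2$ are holomorphic and belong to $H^1(\Db)$, and $f(0)=1$. Thus $v_1=\bar zf\ne0$ a.e.\ on $\s$. It follows that $B$ is finite a.e.\ and
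\begin{equation}\label{eq:fg}
z\bar g=Bt\,f\quad\text{on }\s .
\end{equation}
By \eqref{eq:real} and Lemma~\ref{lem:const}, $ifgG'$ is a real constant $c_0$, and $B\abs f^2\abs{G'}=c_0$ a.e.\ on $\s$. As $B$ is not a.e.\ zero, $c_0\neq0$. Therefore $B$ has the sign of $c_0$ almost everywhere. Moreover, $f$ and $g$ have no zeros in $\Db$, and by (G2)
\begin{equation}\label{eq:logder}
(1-\abs z^2)\Bigl|\frac{f'}f+\frac{g'}g\Bigr|\le6 .
\end{equation}

Now fix $\zeta\in\Db$ and put $\delta=1-\abs\zeta^2$. The constants below do not depend on $\zeta$. By \eqref{eq:fg}, the two pairs
\begin{equation}\label{eq:pairs}
\Bigl(\frac{f}{z-\zeta},\ \frac{g}{1-\bar\zeta z}\Bigr),\qquad
\Bigl(\frac{(1-\bar\zeta z)f}{(z-\zeta)^2},\ \frac{(z-\zeta)g}{(1-\bar\zeta z)^2}\Bigr)
\end{equation}
satisfy the boundary condition of $\cV$. Choose a smooth cutoff $\chi_\zeta$, equal to $1$ for $\abs{z-\zeta}\le\delta/8$ and to $0$ for $\abs{z-\zeta}\ge\delta/4$, with $\abs{\nabla\chi_\zeta}\le C/\delta$. From the first component of each pair, subtract $\chi_\zeta$ times its principal part at $\zeta$. These principal parts are
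\[
\frac{f(\zeta)}{z-\zeta}\qquad\text{and}\qquad
\frac{\delta f(\zeta)}{(z-\zeta)^2}+\frac{\delta f'(\zeta)-\bar\zeta f(\zeta)}{z-\zeta}.
\]
We obtain $v^{(1)},v^{(2)}\in\cV$ with
\[
\delta\norm{\db v^{(1)}}\le C\abs{f(\zeta)},\qquad
\delta\norm{\db v^{(2)}}\le C\bigl(\abs{f(\zeta)}+\delta\abs{f'(\zeta)}\bigr).
\]
A holomorphic function $h$ satisfies $\delta\abs{h'(\zeta)}\le C\norm{h'}_{L^2(\Db)}$ by the mean value property. We apply this to the second components and use \eqref{eq:apriori}. The result is
\[
\abs{\delta g'(\zeta)+\bar\zeta g(\zeta)}\le C\abs{f(\zeta)},\qquad
\abs{g(\zeta)}\le C\bigl(\abs{f(\zeta)}+\delta\abs{f'(\zeta)}\bigr).
\]
Set $X=\delta\abs{g'(\zeta)/g(\zeta)}$ and $Y=\abs{g(\zeta)/f(\zeta)}$. In view of \eqref{eq:logder}, these bounds give
\[
(X-1)Y\le C,\qquad Y\le C(X+7).
\]
Using the first if $X\ge2$ and the second if $X<2$, we find $Y\le9C$. So $g/f$ is bounded in $\Db$.

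Since \eqref{eq:fg} is equivalent to $z\bar f=B^{-1}t\,g$, the same argument with the two components interchanged shows that $f/g$ is bounded. Finally, $\abs B=\abs{g/f}$ a.e.\ on $\s$.
\end{proof}

\subsection{The weighted Cauchy transform on the unit disc}

Let $w=1/\abs{G'}$, and let $W$ be the Hilbert space of all $\varphi\in H^1_{\rm loc}(\Db)$ with
\[
\norm\varphi_W^2=\int_\Db(\abs{\nabla\varphi}^2+\abs\varphi^2)\,w\id A<\infty .
\]
Since $G'\in L^2(\Db)$, H\"older's inequality gives $L^2(\Db,w)\subset L^{4/3}(\Db)$. In particular $W\subset W^{1,1}(\Db)$. For $F\in L^2(\Db,w)$ we define
\begin{gather*}
\cC F(z)=\frac1\pi\int_\Db\frac{F(\zeta)}{z-\zeta}\id A(\zeta),\qquad
\widetilde{\cC}F(z)=\frac1\pi\int_\Db\frac{\overline{F(\zeta)}}{1-\bar\zeta z}\id A(\zeta),\\
\cI F(z)=\int_\Db\frac{F(\zeta)}{\abs{z-\zeta}}\id A(\zeta).
\end{gather*}

\begin{lemma}\label{lem:cauchy}
The maps $\cC$, $\widetilde\cC$ and $\cI$ are bounded from $L^2(\Db,w)$ to $W$. For $F_1,F_2\in L^2(\Db,w)$, the functions $\varphi_1=\cC F_1-i\widetilde\cC F_2$ and $\varphi_2=\cC F_2-i\widetilde\cC F_1$ satisfy
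\[
\db\varphi_j=F_j\ \text{ in }\Db,\qquad \overline{\varphi_2}=iz\varphi_1\ \text{ on }\s .
\]
\end{lemma}

\begin{proof}
Extend $w$ to $\C\setminus\s$ by $w(z)=w(1/\bar z)$. We claim that $w$ is a Muckenhoupt $A_2$-weight, that is, the product of the means of $w$ and $w^{-1}$ over a disc $\Delta$ is bounded independently of $\Delta$. Let $\rho$ be the radius of $\Delta$, and suppose first that $\rho\le1/100$. If $\operatorname{dist}(\Delta,\s)\ge\rho$, then $w$ is comparable to a constant on $\Delta$ by (G2). Otherwise, let $z_\Delta$ be the point of modulus $1-3\rho$ on the ray from the origin through the centre of $\Delta$. By (G2) and (G3),
\[
w(z)^{\pm1}\le C\,w(z_\Delta)^{\pm1}\Bigl(\frac{\abs{1-\abs z}}{\rho}\Bigr)^{-\kappa},\qquad z\in\Delta\setminus\s .
\]
The last factor has bounded mean over $\Delta$, since $\kappa<1$. If $\rho>1/100$, both means are bounded, because $w^{\pm1}$ is integrable near $\s$ and bounded elsewhere. This proves the claim.

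For an $A_2$-weight, the Hardy--Littlewood maximal operator, the Riesz transforms and the Beurling transform are bounded on $L^2(\C,w)$ \cite{CF}. Extend $F$ by zero. As $F\in L^{4/3}(\C)$, the usual formulas apply: $\db\cC F=F$, the derivative $\partial\cC F$ is the Beurling transform of $F$, and the components of $\nabla\cI F$ are multiples of its Riesz transforms. On $\{\abs z<2\}$, both $\abs{\cC F}$ and $\abs{\cI F}$ are dominated by a constant times the maximal function of $F$. Thus $\cC F$, $\cI F$ and their gradients are controlled in $L^2(\{\abs z<2\},w)$.

The function $\widetilde\cC F$ is holomorphic in $\Db$ and equals $z^{-1}\overline{\cC F(1/\bar z)}$. This identity gives the required bound on $\frac12<\abs z<1$, and on $\abs z\le\frac12$ the bound is immediate from the definition. Finally, $\cC F\in W^{1,1}(\{\abs z<2\})$ has the same trace on both sides of $\s$. Hence $\overline{\cC F}=z\,\widetilde\cC F$ on $\s$, and
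\[
\overline{\varphi_2}=z\,\widetilde\cC F_2+iz\,\cC F_1=iz\varphi_1 .\qedhere
\]
\end{proof}

The next proposition connects this model problem with $D_\eta$.

\begin{proposition}\label{prop:trace}
Assume \textup{i)}. Then $D_\eta$ is self-adjoint if and only if
\begin{equation}\label{eq:trace}
\int_\Db\abs\varphi^2\id\mu\le C\norm\varphi_W^2\qquad\text{for all }\varphi\in W.
\end{equation}
\end{proposition}

\begin{proof}
We have $\sigma_3D_\eta\sigma_3=-D_{\pi-\eta}$. Replacing $\eta$ by $\pi-\eta$ changes the sign of $B$ and leaves $\mu$ unchanged, so we may assume $B>0$. Let $\Psi$ be holomorphic in $\Db$ with $\operatorname{Re}\Psi=\Lambda$, and set
\[
k_1=(G')^{-1/2}e^{-\Psi/2},\qquad k_2=(G')^{-1/2}e^{\Psi/2}.
\]
Since $\Lambda$ is bounded, $\abs{k_j}^2\asymp w$. In particular $1/k_j\in\Hardy^2$, so $k_j$ has finite nonzero radial limits a.e. From $\overline{k_2}/k_1=e^\Lambda G'/\abs{G'}$ and (G1) we get
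\begin{equation}\label{eq:factor}
iz\,\overline{k_2}=Bt\,k_1\quad\text{on }\s.
\end{equation}
The logarithmic derivatives of $k_1$ and $k_2$ are $-\frac12(G''/G'\pm\Psi')$, and $\abs{\Psi'}=\abs{\nabla\Lambda}$. By the parallelogram law, $(\abs{k_1'}^2+\abs{k_2'}^2)\id A\asymp\mathrm d\mu$. Consequently, for $\varphi\in W$,
\begin{equation}\label{eq:equiv}
k_1\varphi\in H^1(\Db)\ \text{ and }\ k_2\varphi\in H^1(\Db)\quad\Longleftrightarrow\quad\varphi\in L^2(\mu).
\end{equation}

Assume \eqref{eq:trace}, and let $f_1,f_2\in L^2(\Db)$. Apply Lemma~\ref{lem:cauchy} to $F_j=f_j/k_j\in L^2(\Db,w)$ and put $v_j=k_j\varphi_j$. Then $\db v_j=f_j$, and $v\in\cV$ by \eqref{eq:factor} and \eqref{eq:equiv}. By Lemma~\ref{lem:RH}, $D_\eta$ is self-adjoint.

Conversely, let $D_\eta$ be self-adjoint. Take $\varphi_1,\varphi_2\in W$ with $\overline{\varphi_2}=iz\varphi_1$ on $\s$. By Lemma~\ref{lem:RH}, there is $v\in\cV$ with $\db v_j=k_j\db\varphi_j$. The functions $h_j=v_j/k_j-\varphi_j$ are holomorphic. On the circles $\abs z=r\ge\frac12$, the functions $v_j$ and $1/k_j$ are bounded in $L^2$ and $\varphi_j$ is bounded in $L^1$. Hence $h_j\in\Hardy^1$. By \eqref{eq:factor}, $\overline{h_2}=izh_1$ on $\s$. The left side has only Fourier modes $n\le0$ and the right side only modes $n\ge1$, so $h_1=h_2=0$. We have shown that $k_j\varphi_j=v_j\in H^1(\Db)$.

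Given $\varphi\in W$, we apply this to the pairs $(\varphi,\overline{iz\varphi})$ and $(\overline{iz\varphi},\varphi)$. By \eqref{eq:equiv}, $\varphi\in L^2(\mu)$. The closed graph theorem now gives \eqref{eq:trace}.
\end{proof}

\subsection{Dyadic decomposition and the proof of Theorem~\ref{thm:main}}

The following lemma adapts \cite{ARS}, where holomorphic $\varphi$ are considered; see also \cite{ARS2}. The equivalence of \eqref{eq:hardy} below with the tree condition is taken from those papers, and we include its proof for completeness.

\begin{lemma}\label{lem:tree}
Assume \textup{i)}. Then \eqref{eq:trace} is equivalent to \textup{ii)}.
\end{lemma}

\begin{proof}
The sets $Q(I)=\{z\in S(I)\,|\,\abs z<1-\abs I/2\}$ form a partition of $\Db$, and $S(J)$ is the union of the $Q(I)$ with $I\subset J$. By (G2), $w\asymp w_I:=w(z_I)$ on $Q(I)$. We show that both conditions are equivalent to the inequality
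\begin{equation}\label{eq:hardy}
\int_\Db\Bigl(\sum_Ja_J\mathbf 1_{S(J)}\Bigr)^2\id\mu\le C\sum_Jw_Ja_J^2\qquad\text{for all }a_J\ge0 .
\end{equation}

Assume \eqref{eq:trace} and put $F=\sum_Ja_J\abs J^{-1}\mathbf 1_{Q(J)}$. Then $\norm F^2_{L^2(w)}\asymp\sum_Jw_Ja_J^2$. Since $\abs{z-\zeta}\le C\abs J$ for $z,\zeta\in S(J)$, we have $\sum_Ja_J\mathbf 1_{S(J)}\le C\,\cI F$. So \eqref{eq:hardy} follows from Lemma~\ref{lem:cauchy} and \eqref{eq:trace} with $\varphi=\cI F$.

Assume \eqref{eq:hardy} and take $\varphi\in W$. Let $\varphi_I$ be its area mean over $Q(I)$. Put $a_\s=\abs{\varphi_\s}$ and, for $J\neq\s$, $a_J=\abs{\varphi_J-\varphi_{J^+}}$, where $J^+$ is the parent of $J$. After rescaling, the sets $Q(J)$ and $Q(J)\cup Q(J^+)$ are uniformly bi-Lipschitz images of finitely many Lipschitz domains. The Poincar\'e inequality therefore gives $a_J^2\le C\int_{Q(J)\cup Q(J^+)}\abs{\nabla\varphi}^2$, whence $\sum_Jw_Ja_J^2\le C\norm\varphi_W^2$. By (G2) and the gradient estimate for the bounded harmonic function $\Lambda$, the density of $\mu$ on $Q(I)$ is at most $Cw_I\abs I^{-2}$. Using the Poincar\'e inequality again,
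\[
\sum_I\int_{Q(I)}\abs{\varphi-\varphi_I}^2\id\mu\le C\sum_Iw_I\int_{Q(I)}\abs{\nabla\varphi}^2\le C\norm\varphi_W^2 .
\]
As $\abs{\varphi_I}\le\sum_Ja_J\mathbf 1_{S(J)}$ on $Q(I)$, we obtain \eqref{eq:trace}.

It remains to compare \eqref{eq:hardy} with ii). Each of them implies $\mu(\Db)<\infty$. By duality, \eqref{eq:hardy} is equivalent to
\begin{equation}\label{eq:dual}
\sum_Jw_J^{-1}\Bigl(\int_{S(J)}g\id\mu\Bigr)^2\le C\int_\Db g^2\id\mu\qquad\text{for all }g\ge0 .
\end{equation}
The choice $g=\mathbf 1_{S(I)}$ gives \eqref{eq:test}. Conversely, assume ii), and discard the arcs with $\mu(S(J))=0$. Let $g_J$ be the $\mu$-mean of $g$ over $S(J)$, and $g^*=\sup_Jg_J\mathbf 1_{S(J)}$. For $\lambda>0$, the maximal arcs $I$ with $g_I>\lambda$ have disjoint boxes $S(I)$, whose union is $\{g^*>\lambda\}$. Applying \eqref{eq:test} to these arcs, we get
\[
\sum_{J:\,g_J>\lambda}w_J^{-1}\mu(S(J))^2\le C\mu(\{g^*>\lambda\}).
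\]
Integration against $2\lambda\id\lambda$ bounds the left side of \eqref{eq:dual} by $C\int(g^*)^2\id\mu$. By the dyadic maximal inequality, this is at most $4C\int g^2\id\mu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
{\it Simply connected case.} By Lemma~\ref{lem:nec}, condition i) is necessary. When it holds, self-adjointness is equivalent to ii) by Proposition~\ref{prop:trace} and Lemma~\ref{lem:tree}.

\noindent{\it Multiply connected case.} Smooth diffeomorphisms preserve Lipschitz domains \cite{HMT}, so each $\Omega_j$ is Lipschitz. It suffices to show that $D_\eta$ is self-adjoint if and only if, for every $j$, the operator $D_{\eta_j}$ on $\Omega_j$ is self-adjoint.

Call a boundary curve \emph{regular} if every $v\in\Dom{D_\eta^*}$ that vanishes near the other boundary curves belongs to $\Dom{D_\eta}$. Multiplication by a scalar function in $C^\infty(\overline\Omega)$ preserves $\Dom{D_\eta}$ and has a bounded commutator with $T$, so it also preserves $\Dom{D_\eta^*}$. If $v\in\Dom{D_\eta^*}$ has compact support in $\Omega$, then $v,Tv\in L^2(\R^2)$, and hence $v\in H^1_0(\Omega)$. A partition of unity now shows that $D_\eta$ is self-adjoint if and only if all $\Gamma_j$ are regular.

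Fix $j$. We have $M_j'=\tau^2$, with $\tau=1$ if $j=0$ and $\tau=i/(z-a_j)$ otherwise. Define an isomorphism $U:L^2(\Omega,\C^2)\to L^2(M_j(\Omega),\C^2)$ by
\[
(Uu)\circ M_j=(u_1/\tau,\ u_2/\bar\tau).
\]
The tangent of the image boundary is $t\tau/\bar\tau$. By \eqref{eq:bc}, $U$ maps $\Dom{D_\eta}$ onto the domain of the operator on $M_j(\Omega)$ with parameter $\eta\circ M_j^{-1}$. The chain rule gives $(TUu)\circ M_j=\abs\tau^{-2}(UTu)\circ M_j$, and hence $\langle Uv,TUu\rangle=\langle v,Tu\rangle$. So $U$ also identifies the domains of the adjoints, and $\Gamma_j$ is regular if and only if the outer curve of $M_j(\Omega)$ is regular.

Finally, $\Omega_j$ arises from $M_j(\Omega)$ by filling the holes. If $v$ vanishes near the closed holes, then $\langle v,Tu\rangle=\langle v,T(\chi u)\rangle$ for a suitable smooth $\chi$ that also vanishes near them. For such $v$, membership in the domain of the operator, or of its adjoint, thus means the same on $M_j(\Omega)$ and on $\Omega_j$. Every element of $\Dom{D_{\eta_j}^*}$ is the sum of such a $v$ and an element with compact support. Therefore $\Gamma_j$ is regular if and only if $D_{\eta_j}$ is self-adjoint.
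\end{proof}

\subsection{Multipliers and the proofs of the corollaries}

The map $M_j$ changes arc length in a bi-Lipschitz way and multiplies $t$ by a smooth unimodular function. The conditions in both corollaries are invariant under these changes. By the preceding proof, we may again assume that $\Omega$ is simply connected.

Recall that $\norm\psi^2_{H^{1/2}(\Bound)}=\norm\psi^2_{L^2(\Bound)}+\norm{N\psi}_{L^2(\Bound)}^2$. The identity
\begin{equation}\label{eq:leibniz}
f(x)\psi(x)-f(y)\psi(y)=(f(x)-f(y))\psi(x)+f(y)(\psi(x)-\psi(y))
\end{equation}
shows that a bounded $f$ is a multiplier if and only if $\norm{\psi Nf}_{L^2(\Bound)}\le C\norm\psi_{H^{1/2}}$ for all $\psi$. This has two consequences. First, every $f\in\cR$ is a multiplier, since $H^{1/2}(\Bound)\subset L^q(\Bound)$ for all $q<\infty$. Second, if $f$ is a multiplier, then so is any $g$ with
\begin{equation}\label{eq:dominate}
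\abs{g(x)-g(y)}\le C(\abs{f(x)-f(y)}+\abs{x-y}).
\end{equation}

\begin{lemma}\label{lem:mult}
If $f$ is a real multiplier, then $\psi\mapsto\psi\nabla P[f\circ G]$ is bounded from $H^1(\Db)$ to $L^2(\Db)$. If $f\in\cR$, this map is compact.
\end{lemma}

\begin{proof}
By conformal invariance we may work in $\Omega$ with $h=P[f\circ G]\circ G^{-1}$. Since $f\in H^{1/2}\cap L^\infty$, the function $h$ is bounded and harmonic, lies in $H^1(\Omega)$, and has trace $f$. Take a real $\psi\in C^\infty(\overline\Omega)$, and let $M$ be the supremum of $\abs h$ on $\Omega\cap\operatorname{supp}\psi$. By symmetry, it is enough to integrate the square of \eqref{eq:leibniz} over the pairs with $\psi(y)\ne0$. This gives
\[
\norm{f\psi}_{H^{1/2}}\le CZ,\qquad Z:=M\norm\psi_{H^1(\Omega)}+\norm{\psi Nf}_{L^2(\Bound)} .
\]
Choose a real $E\in H^1(\Omega)$ with trace $f\psi$ and $\norm E_{H^1}\le CZ$. Truncation at $\pm M\abs\psi$ preserves both properties, so we may assume $\abs E\le M\abs\psi$. Testing $\Delta h=0$ with $\psi(\psi h-E)\in H_0^1(\Omega)$, we find
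\[
\norm{\psi\nabla h}^2=\int_\Omega\nabla h\cdot(\psi\nabla E+E\nabla\psi-2h\psi\nabla\psi)
\le\norm{\psi\nabla h}\,\bigl(\norm{\nabla E}+3M\norm{\nabla\psi}\bigr).
\]
Hence
\begin{equation}\label{eq:cacc}
\norm{\psi\nabla h}_{L^2(\Omega)}\le CZ,
\end{equation}
with $C$ depending only on $\Omega$. Boundedness follows by density.

Let $f\in\cR$ and $\varepsilon>0$. Then $h$ is continuous on $\overline\Omega$. Choose finitely many smooth real functions $\chi_k$ with $\sum\chi_k^2=1$ on $\overline\Omega$. We take their supports so small that, on each of them, the oscillation of $h$ and the $L^p(\mathrm ds)$-norm of $Nf$ are at most $\varepsilon$. Apply \eqref{eq:cacc} to $\chi_k\psi$, after subtracting from $f$ a value of $h$ on $\operatorname{supp}\chi_k$. This gives $\norm{\chi_k\psi\nabla h}\le C\varepsilon\norm{\chi_k\psi}_{H^1}$. Summing the squares, we get
\[
\norm{\psi\nabla h}^2\le C\varepsilon^2\norm{\nabla\psi}^2+C_\varepsilon\norm\psi^2,
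\]
and compactness follows from Rellich's theorem.
\end{proof}

\begin{lemma}\label{lem:eta}
If $D_0$ is self-adjoint, $\eta$ satisfies \textup{i)} and $\sin\eta$ is a multiplier, then $D_\eta$ is self-adjoint.
\end{lemma}

\begin{proof}
For $\eta=0$ we have $\Lambda=0$. By Proposition~\ref{prop:trace}, the part of $\mu$ containing $G''$ therefore satisfies \eqref{eq:trace}. With $k=(G')^{-1/2}$, this implies $\norm{k\varphi}_{H^1(\Db)}\le C\norm\varphi_W$. By i) and \eqref{eq:dominate}, $\log\abs B=-\operatorname{artanh}(\sin\eta)$ is a multiplier. Lemma~\ref{lem:mult} then yields
\[
\int_\Db\abs\varphi^2\abs{\nabla\Lambda}^2w\id A=\norm{k\varphi\nabla\Lambda}^2\le C\norm{k\varphi}^2_{H^1(\Db)}\le C\norm\varphi_W^2 .
\]
Thus \eqref{eq:trace} holds for all of $\mu$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:mult}]
By the Kellogg--Warschawski theorem \cite[Theorem 3.5]{Pom}, $\log G'$ is continuous on $\overline\Db$. Hence $W=H^1(\Db)$, and $G:\s\to\Bound$ is bi-Lipschitz, so it preserves multipliers. Put $a=\arg G'$. Then $\abs{\nabla a}=\abs{G''/G'}$ in $\Db$ and $t=ize^{ia}$ on $\s$. Since $a$ is continuous, \eqref{eq:dominate} shows that $t$ is a multiplier if and only if $a|_\s$ is one.

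If $D_\eta$ is self-adjoint, then i) and \eqref{eq:trace} hold. Multiplication by the bounded functions $a$ and $\Lambda$ is then bounded on $H^1(\Db)$. Their traces are therefore multipliers, and so are $t$ and $\sin\eta=-\tanh\log\abs B$. Conversely, if $t$ is a multiplier, Lemma~\ref{lem:mult} applied to the boundary values of $a$ gives \eqref{eq:trace} for $\eta=0$. Thus $D_0$ is self-adjoint, and Lemma~\ref{lem:eta} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:convex}]
For continuous $\eta$, condition i) means that $\cos\eta$ has no zeros. Since $\sin\eta\in\cR$, Lemmas~\ref{lem:nec} and \ref{lem:eta} reduce the claim to \eqref{eq:trace} for $\eta=0$.

Let $s(\vartheta)$ be the arc length parameter of $G(e^{i\vartheta})$. The tangent angle $\alpha=\alpha_1+\alpha_2$ has one-sided limits everywhere and jumps smaller than $\pi$. For such curves, $\arg G'$ is the Poisson integral of the periodic function $\alpha(s(\vartheta))-\vartheta-\pi/2$ \cite[Section 3.5]{Pom}. As $\mathrm d\alpha_1\ge-K\id s$, we obtain
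\begin{equation}\label{eq:angle}
\partial_\vartheta\arg G'\ge-1-KP[\abs{G'}]+\partial_\vartheta h\quad\text{in }\Db,\qquad h=P[\alpha_2\circ G].
\end{equation}

Let $\varphi\in W$ be real, and put $\psi=w^{1/2}\varphi$ and $V=-\frac12\nabla\log\abs{G'}$. Then $w^{1/2}\nabla\varphi=\nabla\psi-V\psi$, $\operatorname{div}V=0$ and $\abs V=\frac12\abs{G''/G'}$. Fix $r\in[\frac12,1)$, and write $\norm\cdot_r$ for the $L^2$-norm on $\{\abs z<r\}$. Integration by parts and the Cauchy--Riemann equations give
\begin{equation}\label{eq:reilly}
\norm{w^{1/2}\nabla\varphi}_r^2=\norm{\nabla\psi}_r^2+\norm{V\psi}_r^2+\frac12\int_{\abs z=r}\psi^2\,\partial_\vartheta\arg G'\id\vartheta .
\end{equation}
This is a scalar counterpart of the curvature identity used in \cite{PV,Pan}. We estimate the last term by \eqref{eq:angle}, with constants independent of $r$.

By Lavrentiev's theorem, $\abs{G'}$ is an $A_\infty$-weight on $\s$, so it lies in $L^q(\s)$ for some $q>1$ \cite{JK}. Hence $P[\abs{G'}]$ is bounded in $L^q$ on the circles $\abs z=r$. The trace map $H^1(\Db)\to L^{2q/(q-1)}(\s)$ is compact. After a dilation, H\"older's inequality and Ehrling's lemma give, for each $\varepsilon>0$,
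\[
\int_{\abs z=r}\psi^2\,(1+KP[\abs{G'}])\id\vartheta\le\varepsilon\norm{\nabla\psi}_r^2+C_\varepsilon\norm\psi_r^2 .
\]
Next, reflection in the circle $\abs z=r$ extends functions from $\{\abs z<r\}$ to $\Db$, with uniform bounds in $L^2$ and $H^1$. Stokes' theorem, the compactness in Lemma~\ref{lem:mult} and Ehrling's lemma thus give
\[
\Bigl|\int_{\abs z=r}\psi^2\,\partial_\vartheta h\id\vartheta\Bigr|\le2\norm{\nabla\psi}_r\norm{\psi\nabla h}_r
\le\varepsilon\norm{\nabla\psi}_r^2+C_\varepsilon\norm\psi_r^2 .
\]
We insert both bounds, with $\varepsilon=1$, into \eqref{eq:reilly}. Since $\norm\psi_r\le\norm\varphi_W$, we find $\norm{V\psi}_r^2\le C\norm\varphi_W^2$. Letting $r\to1$ proves \eqref{eq:trace} for $\eta=0$.
\end{proof}

\appendix

\section{Construction of examples}

We will use the following observation. Suppose that $G'$ is holomorphic in $\Db$ and continuous on $\overline\Db$, that $\operatorname{Re}G'>0$ in $\Db$, and that $\arg G'$ extends continuously to $\overline\Db$. Integration along chords shows that $G$ is injective on $\overline\Db$. The curve $G(\s)$ has the continuous unit tangent $ize^{i\arg G'}$, so $G(\Db)$ is a $C^1$-domain.

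\medskip
\noindent{\it The exponent $1/2$.} Consider the lacunary series
\[
h(z)=\sum_{n\ge1}n^{-1/2}\,2^{-n/2}\,z^{2^n}.
\]
If $z,z'\in\overline\Db$ and $\abs{z-z'}\le2^{-k}$, then
\[
\abs{h(z)-h(z')}\le2^{-k}\sum_{n\le k}n^{-1/2}2^{n/2}+2\sum_{n>k}n^{-1/2}2^{-n/2}\le Ck^{-1/2}2^{-k/2}.
\]
So $h$ has modulus of continuity $O(\omega_0)$, where $\omega_0(r)=r^{1/2}(\log\frac1r)^{-1/2}$. On the other hand, $\int_\Db\abs{h'}^2=\pi\sum1/n=\infty$.

On $\Omega=\Db$, choose $\eta=\frac\pi2-2\arctan e^{\operatorname{Re}h}$. Then $\cos\eta>0$ and $\eta$ has modulus of continuity $O(\omega_0)$. But $\Lambda=\operatorname{Re}h$, so $\mu(\Db)=\infty$ and $D_\eta$ is not self-adjoint.

Next, let $G'=e^{\varepsilon h}$ with $0<\varepsilon\norm h_\infty<\pi/2$. The tangent of $\Omega=G(\Db)$ has modulus of continuity $O(\omega_0)$, and in particular $\Bound$ is $C^{1,1/2}$. Since $G''/G'=\varepsilon h'$, we have $\mu(\Db)=\infty$ whenever i) holds. By Theorem~\ref{thm:main}, no measurable $\eta$ makes $D_\eta$ self-adjoint on this domain.

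By contrast, $r^{1/2}(\log\frac1r)^{-b}$ satisfies \eqref{eq:dini} near $0$ for every $b>1/2$.

\medskip
\noindent{\it A logarithmic corner.} Fix $c>0$ and let
\[
G'(z)=\ell(z)^{-c},\qquad \ell(z)=\log\frac{R}{1-z},
\]
with $R\ge10$ so large that $c\abs{\arg\ell}<\pi/2$ on $\Db$. Then $\Omega_c=G(\Db)$ is a $C^1$-domain. We claim that its tangent $t$ is a multiplier for every $c$, while $D_0$ is self-adjoint if and only if $c<1$.

Put $\rho=\abs{1-z}$ and $L=\log(R/\rho)$. Then $\abs\ell\asymp L$, so that
\[
w\asymp L^c,\qquad \abs{G''/G'}\asymp(\rho L)^{-1},\qquad \mathrm d\mu\asymp L^{c-2}\rho^{-2}\id A .
\]
For $c\ge1$ the measure $\mu$ is infinite, and $D_0$ is not self-adjoint. For $0\le b<1$ we have the Hardy inequality
\begin{equation}\label{eq:loghardy}
\int_\Db\abs\varphi^2L^{b-2}\rho^{-2}\id A\le C\int_\Db(\abs{\nabla\varphi}^2+\abs\varphi^2)L^b\id A .
\end{equation}
To prove it, we may cut off $\varphi$ near $z=1$ and reflect it in $\s$, obtaining a function supported in $\{\rho<1\}$. On almost every ray from $z=1$, we integrate by parts over $(\rho_0,1)$, using $\partial_\rho L^{b-1}=(1-b)L^{b-2}/\rho$. The boundary term at $\rho_0$ is nonpositive, so the Cauchy--Schwarz inequality gives
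\[
\int_{\rho_0}^1\abs\varphi^2L^{b-2}\,\frac{\mathrm d\rho}\rho\le\frac4{(1-b)^2}\int_{\rho_0}^1\abs{\partial_\rho\varphi}^2L^b\,\rho\id\rho .
\]
Letting $\rho_0\to0$ and integrating over the rays yields \eqref{eq:loghardy}.

For $c<1$, inequality \eqref{eq:loghardy} with $b=c$ is \eqref{eq:trace}, so $D_0$ is self-adjoint. For any $c$, the case $b=0$ shows that multiplication by $ize^{i\arg G'}$ is bounded on $H^1(\Db)$. Passing to $H^1(\Omega_c)$ and taking traces, we see that $t$ is a multiplier. This proves the claim.

\medskip
\noindent{\it A discontinuous boundary condition.} On $\Omega=\Db$, let $\eta=\sin(\log L)$ with $L$ as above. Then $\cos\eta\ge\cos1$ and $\abs{\nabla\sin\eta}\le(\rho L)^{-1}$ in $\Db$. By \eqref{eq:loghardy} with $b=0$, the trace of $\sin\eta$ is a multiplier. Corollary~\ref{cor:mult} shows that $D_\eta$ is self-adjoint, although $\eta$ has no one-sided limits at $z=1$.

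\end{document}
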